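\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\def\del{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CONVERGENCE OF THE REDUCED DISTANCE AT SINGULAR TIME]{CONVERGENCE OF THE REDUCED DISTANCE AT THE SINGULAR TIME OF AN ARBITRARY RICCI FLOW}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly when Perelman's reduced distance converges as its base point approaches the singular time $T<\infty$ of a Ricci flow: the base points must form a Cauchy sequence for the space-time metric $g(t)+(R+a)dt^2$. The limit satisfies Perelman's differential inequality and has a monotone reduced volume. At a fixed point of the manifold, the limit exists without passing to a subsequence whenever $R\le C(T-t)^{-r}$ at that point for some $r<2$. For $r=2$ even subsequential limits can fail to exist. On closed manifolds subsequential limits always exist, and on closed three-manifolds so does the full limit.
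\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g(t))$, $t\in[0,T)$, $T<\infty$, be a solution of Hamilton's Ricci flow \cite{Ham}
$$\frac{\del g(t)}{\del t}=-2Ric_{g(t)},$$
complete and with bounded curvature on compact time intervals. To a point $(p,t_0)$ with $t_0<T$, Perelman \cite{Per} attached the reduced distance $l=l_{p,t_0}(q,s)$. The inequality
\begin{equation}\label{introineq}
-\frac{\del l}{\del s}-\Delta l+|\nabla l|^2-R+\frac{n}{2(t_0-s)}\ge 0
\end{equation}
makes the associated reduced volume monotone. In order to study a singularity with this tool, one would like to take $t_0=T$.

Enders \cite{End} did so for flows of type A, that is, under the assumption
$$|Rm|\le \frac{C}{(T-t)^r}\quad\text{on }M\times[0,T),\qquad r<\frac32 .$$
He showed that for $t_i\nearrow T$ a subsequence of $l_{p,t_i}$ converges to a locally Lipschitz function satisfying (\ref{introineq}) with $t_0=T$. Naber \cite{Nab} found the type I case $r=1$ independently. This leaves open how much of the curvature assumption is needed, and whether the limit depends on the subsequence.

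\smallskip

We give a necessary and sufficient condition for convergence, with no assumption on the rate of blow-up. Choose a constant $a\ge1$ with $R+a\ge1$, and put on $M\times[0,T)$ the Riemannian metric
$$G=g(t)+(R+a)\,dt^2 .$$
Our main Theorem \ref{main} says that for any points $p_i\in M$ and times $t_i\nearrow T$,
$$l_{p_i,t_i}\text{ converges in }C^0_{loc}\quad\Longleftrightarrow\quad (p_i,t_i)\text{ is a Cauchy sequence for }G,$$
and that both are equivalent to convergence of the conjugate heat kernels. The limit is obtained by minimizing $\mathcal L$-length over the curves which end at a point of the metric completion, and it satisfies (\ref{introineq}). Every $G$-bounded sequence has a Cauchy subsequence, and on a closed manifold every sequence is $G$-bounded. Corollary \ref{vmon} gives the monotonicity of the corresponding reduced volume.

In section \ref{fixed} we return to a fixed point $p$. Theorem \ref{worldline} shows that the full limit $l_{p,T}=\lim_{t\nearrow T}l_{p,t}$ exists as soon as
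$$\int_0^T\sqrt{R_+(p,t)}\,dt<\infty .$$
Thus $r<\frac32$ improves to $r<2$, only the scalar curvature at the single point $p$ matters, and no subsequence is needed. The range $r<2$ is optimal in every dimension $n\ge2$ (Theorem \ref{sharp}). On a closed manifold the full limit also exists at every $p$ if $n\le3$, or if the Ricci curvature is bounded below. For general closed flows with $n\ge4$ we obtain subsequential limits at every $p$, but we do not know whether they always agree.

\smallskip

Let us describe the relation to other work. Reduced distances based at singular time are used for type I flows in \cite{EMT} and \cite{Gia}, where their possible non-uniqueness is handled by minimizing over all limits. Di Matteo \cite{DM} carried the type A construction over to the harmonic Ricci flow. Conjugate heat kernels based at singular time were constructed as subsequential limits by Mantegazza and M\"uller \cite{MM}. Their possible dependence on the sequence is noted again in the recent paper \cite[Section 3]{BDM}. Bamler \cite{BamS} and Fang and Li \cite{FL} use such kernels to attach a final time-slice to a general flow. Since the reduced distance bounds the kernel only from below, convergence of kernels does not by itself give convergence of reduced distances. On a closed manifold, subsequential convergence alone follows easily from Perelman's bound $\min l\le n/2$ and the Lipschitz estimates of \cite{End}. The main new ingredient here is the estimate (\ref{holder}) for the dependence of $l$ on its base point. Our results for fixed $p$ are analogous to the convergence of gradient lines of the arrival time in mean curvature flow, proved under additional hypotheses in \cite{CM} and \cite{LZ}.

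\section{Background on Ricci flow}

\subsection{The equation}
By a \textbf{Ricci flow on $[0,T)$}, $T<\infty$, we mean a complete solution on a connected manifold $M^n$ whose curvature is bounded on $M\times[0,T']$ for each $T'<T$. The metrics are then uniformly equivalent on $[0,T']$. By Shi's estimates, all derivatives of the curvature are bounded on compact subintervals of $(0,T)$. The maximum principle bounds $R$ from below, and we fix constants
$$a\ge1\quad\text{with}\quad R+a\ge1,\qquad\qquad b:=n+aT.$$
We write $d_s$, $B_s$ and $dvol_s$ for the distance, balls and volume of $g(s)$. Base points are denoted by $x=(p,t_x)$, and $\tau:=t_x-s$.

\subsection{The conjugate heat kernel}
Let $\square=\del_t-\Delta$ and $\square^*=-\del_t-\Delta+R$. Let $K_x(q,s)$, $s<t_x$, be the \textbf{conjugate heat kernel} based at $x$. The measures
$$d\nu_{x,s}=K_x(\cdot,s)\,dvol_s,\qquad \nu_{x,t_x}=\delta_p,$$
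are probability measures. For bounded continuous $\psi$, the function $u(x)=\int\psi\,d\nu_{x,s}$ is the bounded solution of $\square u=0$ with $u(\cdot,s)=\psi$. If $s>0$ and all derivatives of $\psi$ are bounded, so are those of $u$ on compact time intervals. See \cite{Chow}, \cite{CTY}. In section \ref{fixed} we also use Bamler's variance bound
\begin{equation}\label{var}
\int_M\int_M d_s(q,q')^2\,d\nu_{x,s}(q)\,d\nu_{x,s}(q')\le H_n\tau ,
\end{equation}
where $H_n$ depends only on $n$. See \cite[Corollary 3.8]{BamE}, and the appendix of \cite{BamF} for noncompact $M$.

\subsection{Perelman's reduced distance and volume}
The \textbf{$\mathcal L$-length} of an absolutely continuous curve $\gamma:[s,t_x]\to M$ is
\begin{equation}\label{Llength}
\mathcal L(\gamma)=\int_s^{t_x}\sqrt{t_x-t}\,\bigl(|\dot\gamma|^2_{g(t)}+R(\gamma(t),t)\bigr)\,dt .
\end{equation}
Let $L_x(q,s)$ be its infimum over the curves from $q$ to $p$. The \textbf{reduced distance}, its density, and the \textbf{reduced volume} are
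$$l_x=\frac{L_x}{2\sqrt\tau},\qquad v_x=(4\pi\tau)^{-\frac n2}e^{-l_x},\qquad \tilde V_x(s)=\int_Mv_x(\cdot,s)\,dvol_s .$$
The following facts are from \cite[Sections 7 and 9]{Per}. Detailed proofs in our setting are in \cite{KL} and \cite[Chapters 6 and 7]{MT}, and for (iii) in \cite{CTY}, \cite{Chow}.

\begin{theorem}[Perelman]\label{perelman}
Let $x\in M\times(0,T)$ and $0<s<t_x$.
\begin{enumerate}
\item[(i)] Minimizers exist and satisfy
\begin{equation}\label{geodesic}
\nabla_{\dot\gamma}\dot\gamma-\frac{\dot\gamma}{2(t_x-t)}-2Ric(\dot\gamma)-\frac12\nabla R=0 .
\end{equation}
The function $L_x$ is locally Lipschitz. For almost every $q$ the minimizer $\gamma_q$ from $(q,s)$ to $x$ is unique, and $\nabla L_x(q,s)=-2\sqrt\tau\,\dot\gamma_q(s)$.
\item[(ii)] We have
\begin{gather}
-2\del_sl_x+|\nabla l_x|^2-R+\frac{l_x}{\tau}=0,\label{HJ}\\
-\del_sl_x-\Delta l_x+|\nabla l_x|^2-R+\frac n{2\tau}\ge0,\quad\text{equivalently}\quad\square^*v_x\le0,\label{ineq}\\
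\square(4\tau l_x)\ge-2n .\label{super}
\end{gather}
Here (\ref{HJ}) holds almost everywhere, and the inequalities hold in the barrier and distributional senses.
\item[(iii)] $v_x\le K_x$.
\item[(iv)] For $s<\sigma<t_x$ and any Borel set $A\subset M$,
$$\int_{\{q\,:\,\gamma_q(\sigma)\in A\}}v_x(\cdot,s)\,dvol_s\le\int_Av_x(\cdot,\sigma)\,dvol_\sigma .$$
In particular $\tilde V_x$ is nondecreasing.
\end{enumerate}
\end{theorem}

Equation (\ref{HJ}) is the Hamilton--Jacobi equation of the variational problem, so it also holds in the viscosity sense in backward time.

\section{Reduced distance based at singular time}

\subsection{Motivation}
In \cite{End}, $L_{p,t_i}$ is bounded by testing with a curve that rests at $p$ near time $T$. This requires $\sqrt{T-t}\,R(p,t)$ to be integrable, which is the origin of the exponent $\frac32$. A minimizer, however, is free to leave the region of high curvature. What matters is only how far it must travel, and the metric $G$ measures this.

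\subsection{The space-time metric}

\begin{definition}
Let $d_G$ be the distance of $G=g(t)+(R+a)dt^2$ on $M\times[0,T)$, and let $X$ be the metric completion. The time function is $1$-Lipschitz, so it extends to a function $x\mapsto t_x$ on $X$. The \textbf{final slice} is $M_T:=\{x\in X:t_x=T\}$.
\end{definition}

On $M\times[0,T']$ the metric $G$ is uniformly equivalent to $g(0)+dt^2$. Hence $X$ is the union of $M\times[0,T)$ and $M_T$. Changing $a$ replaces $G$ by a uniformly equivalent metric. Note that $d_G((q,s),(q',s))\le d_s(q,q')$. Related space-time metrics appear in \cite[Section 6]{Per} and \cite{KLs}.

\begin{example}
For a shrinking round sphere, $M_T$ is a point. For the shrinking cylinder $S^m\times\mathbb R^k$ it is $\mathbb R^k$.
\end{example}

Write $\hat\gamma(t)=(\gamma(t),t)$. To have a positive integrand we use
$$\mathcal E(\gamma):=\int_s^{t_x}\sqrt{t_x-t}\,|\hat\gamma'|_G^2\,dt=\mathcal L(\gamma)+\tfrac23a\tau^{3/2},\qquad E_x:=L_x+\tfrac23a\tau^{3/2}.$$
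By the Cauchy--Schwarz inequality, for $s\le\sigma<t_x$,
\begin{equation}\label{CS}
\operatorname{length}_G\bigl(\hat\gamma|_{[\sigma,t_x)}\bigr)^2\le2\sqrt{t_x-\sigma}\;\mathcal E(\gamma).
\end{equation}

\begin{lemma}\label{meanlemma}
For $x\in M\times(0,T)$ and $0<s<t_x$,
\begin{equation}\label{mean}
d_G(x,(q,s))^2\le2\sqrt\tau\,E_x(q,s)\qquad\text{and}\qquad\int_ME_x(\cdot,s)\,d\nu_{x,s}\le b\sqrt\tau .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from (\ref{CS}). The second is an integrated form of Perelman's argument for $\min l\le n/2$. Let $u_j$ be the bounded solution of the heat equation which equals $\min\{4\tau l_x,j\}$ at time $s$. By (\ref{super}), the function
$$4(t_x-t)\,l_x(\cdot,t)+2n(t-s)-u_j(\cdot,t),\qquad s\le t<t_x,$$
is a supersolution. It is bounded below and initially nonnegative, so it stays nonnegative. Evaluate it at $p$ and let $t\nearrow t_x$. Since $l_x(p,t)\to0$, we get $u_j(x)\le2n\tau$. Letting $j\to\infty$ gives $\int l_x\,d\nu_{x,s}\le n/2$, and the claim follows.
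\end{proof}

We call $z$ a \textbf{center} of $x$ at time $s$ if $E_x(z,s)\le b\sqrt\tau$. By (\ref{mean}), centers exist and satisfy
\begin{equation}\label{center}
d_G(x,(z,s))\le\sqrt{2b\tau}.
\end{equation}

Next we show that solutions of the heat equation are Lipschitz for $G$. That $\Delta u$ can be controlled by $R$ was observed by Bamler and Zhang \cite{BZ}. The computation below is essentially the Bochner formula of Flaim and Hupp \cite{FH} for $|\nabla u|^2+2\Delta u-R$, optimized over multiples of $u$.

\begin{proposition}\label{heat}
Let $s>0$, let $\psi$ and all its derivatives be bounded, and let $u$ be the bounded solution of $\square u=0$ with $u(\cdot,s)=\psi$. Then for $s<t<T$,
$$|\nabla u|^2+\frac{(\del_tu)^2}{R+a+\frac n{2(t-s)}}\le\sup_M|\nabla\psi|^2_{g(s)} .$$
In particular $|du|_G^2\le\bigl(1+\frac n{2(t-s)}\bigr)\sup_M|\nabla\psi|^2_{g(s)}$.
\end{proposition}

\begin{proof}
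Put $\theta=t-s$, $w=\del_tu=\Delta u$, $S=R+a+\frac n{2\theta}$ and $\alpha=w/S$. We have
$$\square|\nabla u|^2=-2|\nabla^2u|^2,\qquad\square w=2\langle Ric,\nabla^2u\rangle,\qquad\square S=2|Ric|^2-\frac n{2\theta^2},$$
and $\square(w^2/S)=2\alpha\,\square w-\alpha^2\,\square S-2S|\nabla\alpha|^2$. Therefore
$$\square\Bigl(|\nabla u|^2+\frac{w^2}S\Bigr)=-2|\nabla^2u-\alpha Ric|^2+\frac{n\alpha^2}{2\theta^2}-2S|\nabla\alpha|^2 .$$
The trace of $\nabla^2u-\alpha Ric$ is $\alpha(a+\frac n{2\theta})$, so the right side is nonpositive. The quantity in parentheses is bounded on compact time intervals and tends to $|\nabla\psi|^2$ as $\theta\searrow0$. The maximum principle gives the first claim, and the second follows from $R+a\ge1$.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Let $x,y\in M\times(0,T)$, $\sigma>0$ and $\theta:=t_x-\sigma>2d_G(x,y)$. Then
$$\int_M|K_x-K_y|(\cdot,\sigma)\,dvol_\sigma\le\frac{2b\,d_G(x,y)}\theta .$$
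\item[(ii)] Closed bounded subsets of $X$ are compact. If $M$ is closed, $X$ is compact.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $u$ start at time $\sigma$ from $\psi\in C_c^\infty(M)$ with $|\psi|\le1$. Since $u^2+2(t-\sigma)|\nabla u|^2$ is a subsolution, $|\nabla u|^2\le\frac1{2(t-\sigma)}$. Proposition \ref{heat}, applied from time $(t+\sigma)/2$, gives
$$|du|_G^2\le\frac{t-\sigma+n}{(t-\sigma)^2}\le\frac{b^2}{(t-\sigma)^2}.$$
A path from $x$ of length less than $\theta/2$ stays in $\{t-\sigma>\theta/2\}$. Hence $|u(x)-u(y)|\le2b\,d_G(x,y)/\theta$. Take the supremum over $\psi$.

(ii) Fix $\sigma\in(0,T)$. The map $\pi(q,t)=(q,\max\{t,\sigma\})$ increases $G$-lengths by at most a constant factor. Let $u$ start at time $\sigma/2$ from $\psi\in C_c^\infty(M)$ with $|\nabla\psi|\le1$. By Proposition \ref{heat}, $u\circ\pi$ is $C$-Lipschitz for $d_G$. Integrating the bound on $\del_tu$ gives $|u(\cdot,\sigma)-\psi|\le C$. Here $C$ does not depend on $\psi$. Taking the supremum over $\psi$, we obtain
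$$d_{\sigma/2}(q,q')\le2C+C\,d_G((q,t),(q',t'))\qquad\text{for }t,t'\le\sigma .$$
So $d_G$-bounded subsets of $M\times[0,\sigma]$ are relatively compact. By (\ref{center}), all of $X$ lies within distance $\sqrt{2b(T-\sigma)}$ of $M\times[0,\sigma]$. As $\sigma$ is arbitrary, bounded subsets of $X$ are totally bounded. If $M$ is closed, $X$ itself is bounded.
\end{proof}

\subsection{Main Theorem}
For $x\in M_T$, a \textbf{curve from $(q,s)$ to $x$} is a locally absolutely continuous $\gamma:[s,T)\to M$ with $\gamma(s)=q$ and $\hat\gamma(t)\to x$ as $t\nearrow T$. We define $\mathcal L(\gamma)$ and $\mathcal E(\gamma)$ as before, with $t_x=T$.

\begin{theorem}\label{main}
Let $(M,g(t))$ be any Ricci flow on $[0,T)$, and let $x_i=(p_i,t_i)$ with $t_i\nearrow T$.
\begin{enumerate}
\item[(i)] If $x_i$ has a $d_G$-bounded subsequence, as it always does when $M$ is closed, then a subsequence of $l_{x_i}$ converges in $C^0_{loc}(M\times(0,T))$. Otherwise $l_{x_i}\to+\infty$ locally uniformly.
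\item[(ii)] The following are equivalent:
\begin{enumerate}
\item[(a)] $x_i$ converges to a point $x\in M_T$;
\item[(b)] $l_{x_i}$ converges in $C^0_{loc}(M\times(0,T))$;
\item[(c)] $K_{x_i}(\cdot,s)$ converges in $L^1(M,g(s))$ for every $s\in(0,T)$.
\end{enumerate}
\item[(iii)] In this case the limit of $l_{x_i}$ is
\begin{equation}\label{formula}
l_x(q,s)=\frac1{2\sqrt{T-s}}\min\{\mathcal L(\gamma):\gamma\text{ is a curve from }(q,s)\text{ to }x\}.
\end{equation}
It is locally Lipschitz, satisfies (\ref{HJ}) almost everywhere, and satisfies
$$-\frac{\del l_x}{\del s}-\Delta l_x+|\nabla l_x|^2-R+\frac n{2(T-s)}\ge0,\quad\text{equivalently}\quad\square^*v_x\le0,$$
in the sense of distributions. Distinct points of $M_T$ give distinct functions.
\item[(iv)] For every bounded $B\subset X$ and compact $D\subset M\times(0,T)$ there are $C$ and $T'<T$ such that
\begin{equation}\label{holder}
\sup_D|l_x-l_y|\le C\,d_G(x,y)^{\frac1{3n+2}}\qquad\text{for all }x,y\in B\text{ with }t_x,t_y\ge T' .
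\end{equation}
\end{enumerate}
\end{theorem}

\begin{definition}
We call $l_x$ \textbf{the reduced distance based at $x\in M_T$}.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
We divide the argument into four steps.

\smallskip
\noindent 1. \emph{Uniform bounds.} Given $B$ and $D$, choose a compact set $D'=N\times[s_0,s_1]\subset M\times(0,T)$ with $B_s(q,1)\times\{s\}\subset D'$ for all $(q,s)\in D$. Fix $s_1<k<T'<T$. In steps 1 and 2 we consider base points in $B$ with times in $[T',T)$, and all constants are independent of these points.

By (\ref{center}) and Corollary \ref{cor}(ii), a center $z$ of $x$ at time $k$ lies in a fixed compact set. For $(q,s)\in D'$, join $q$ to $z$ during $[s,k]$ by a minimizing $g(0)$-geodesic, and continue along a minimizer to $x$. This gives $0\le E_x\le C$ on $D'$.

The derivative bounds now follow as in \cite{End}. A minimizer $\gamma$ from $(q,s)\in D'$ to $x$ has $\int_s^k|\dot\gamma|^2dt\le C$, so $|\dot\gamma|\le C$ at some time in $[s,k]$. On this interval (\ref{geodesic}) gives $\bigl|\frac d{dt}|\dot\gamma|^2\bigr|\le C(1+|\dot\gamma|^2)$. Hence $|\dot\gamma(s)|\le C$. By Theorem \ref{perelman}(i) and (\ref{HJ}),
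\begin{equation}\label{lip}
E_x+|\nabla E_x|+|\del_sE_x|\le C\qquad\text{almost everywhere on }D'.
\end{equation}
In particular $v_x$ has a positive lower bound on $D'$. So there is $c>0$ with
\begin{equation}\label{ball}
\int_{B_s(q,\epsilon)}v_x(\cdot,s)\,dvol_s\ge c\,\epsilon^n\qquad\text{for }(q,s)\in D,\ 0<\epsilon\le1 .
\end{equation}

\smallskip
\noindent 2. \emph{Dependence on the base point.} We show that most minimizers to $x$ can be redirected to $y$ at small cost, shortly before they arrive. Let $x\ne y$ and put
$$\rho=d_G(x,y)^{\frac1{3n+2}},\qquad\theta=\rho^{2n+2},\qquad\sigma=t_x-\theta .$$
Then $|t_x-t_y|\le d_G(x,y)=\rho^n\theta$. Fix $\Lambda$ with $c\Lambda^n>4b$. In proving (\ref{holder}) we may assume, by (\ref{lip}), that $\rho$ is so small that $\rho^n<\frac12$, $\sigma>k$ and $\Lambda\rho\le1$.

Let $A=\{z\in M:E_y(z,\sigma)>\rho\}$. Since $0<t_y-\sigma\le2\theta$, Lemma \ref{meanlemma} gives
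$$\nu_{y,\sigma}(A)\le b\sqrt{2\theta}/\rho\le2b\rho^n .$$
By Corollary \ref{cor}(i), $\nu_{x,\sigma}(A)\le4b\rho^n$. Now fix $(q,s)\in D$, and let $\gamma_{q'}$ be the minimizer from $(q',s)$ to $x$. Theorem \ref{perelman}(iii) and (iv) give
$$\int_{\{q'\,:\,\gamma_{q'}(\sigma)\in A\}}v_x(\cdot,s)\,dvol_s\le\nu_{x,\sigma}(A)\le4b\rho^n<c(\Lambda\rho)^n .$$
By (\ref{ball}) there is therefore $q'\in B_s(q,\Lambda\rho)$ with $\gamma_{q'}(\sigma)\notin A$.

Follow $\gamma_{q'}$ up to time $\sigma$, and then a minimizer to $y$. For $t\le\sigma$ we have $t_y-t\le(1+\rho^n)(t_x-t)$. As the integrand of $\mathcal E$ is positive,
$$E_y(q',s)\le(1+\rho^n)E_x(q',s)+\rho .$$
By (\ref{lip}), $E_y(q,s)\le E_x(q,s)+C\rho$. Exchanging $x$ and $y$, and using $|t_x-t_y|\le\rho$, we obtain (\ref{holder}) for $t_x,t_y<T$.

\smallskip
\noindent 3. \emph{The limit.} Let $x_i\to x\in M_T$. By steps 1 and 2, $l_{x_i}$ converges in $C^0_{loc}$ to a locally Lipschitz function $l_x$ which depends only on $x$, and (iv) holds. We define $E_x$ and $v_x$ from $l_x$ as before. By Corollary \ref{cor}(i), $K_{x_i}(\cdot,s)$ converges in $L^1$ to the density $K_x(\cdot,s)$ of a probability measure $\nu_{x,s}$, which also depends only on $x$. So (a) implies (b) and (c). The inequalities (\ref{var}), (\ref{mean}) and $v_x\le K_x$ pass to the limit, the integral ones by Fatou's lemma. In particular $x$ has centers.

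The inequality $\square^*v_{x_i}\le0$ is linear, so it passes to the limit in distributions. Testing it with $\varphi/v_x$, for $0\le\varphi\in C_c^\infty$, gives the inequality for $l_x$. Viscosity solutions are stable under locally uniform convergence. Hence $l_x$ satisfies (\ref{HJ}) wherever it is differentiable.

We prove (\ref{formula}). If $\gamma$ is a curve from $(q,s)$ to $x$, then $E_{\hat\gamma(t)}(q,s)\le\mathcal E(\gamma)$ for $s<t<T$. Letting $t\nearrow T$ gives $E_x(q,s)\le\mathcal E(\gamma)$. Conversely, let $\gamma_i$ be minimizers from $(q,s)$ to $x_i$. They have uniformly bounded energy on compact subintervals of $[s,T)$. A subsequence converges locally uniformly to a curve $\gamma$, and $\mathcal E(\gamma)\le E_x(q,s)$ by lower semicontinuity. By (\ref{CS}),
$$d_G(\hat\gamma(t),x)^2=\lim_id_G(\hat\gamma_i(t),x_i)^2\le2\sqrt{T-t}\,E_x(q,s).$$
So $\gamma$ is a curve to $x$, and it attains the minimum.

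Finally, suppose that $x,y\in M_T$ satisfy $l_x=l_y$ or $K_x=K_y$. In either case (\ref{mean}) gives $\int(E_x+E_y)\,d\nu_{x,s}\le2b\sqrt{T-s}$. So at some point $(q,s)$ both $E_x$ and $E_y$ are at most $2b\sqrt{T-s}$. Then $d_G(x,y)\le4\sqrt{b(T-s)}$ for every $s$, and $x=y$. This completes (iii).

\smallskip
\noindent 4. \emph{Necessity.} Suppose that $x_i$ leaves every bounded set. The first inequality in (\ref{mean}) shows that $l_{x_i}\to+\infty$ locally uniformly. Together with Corollary \ref{cor}(ii) and step 3, this proves (i). The second inequality in (\ref{mean}) then shows that $\nu_{x_i,s}(N)\to0$ for every compact $N\subset M$.

Applying this to subsequences, we see that each of (b) and (c) forces $x_i$ to be bounded. By the end of step 3, it then has only one limit point. By Corollary \ref{cor}(ii) it converges, which is (a).
\end{proof}

\section{Reduced volume and monotonicity based at singular time}

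\begin{definition}
The \textbf{reduced volume based at $x\in M_T$} is
$$\tilde V_x(s)=\int_M(4\pi(T-s))^{-\frac n2}e^{-l_x(\cdot,s)}\,dvol_s .$$
\end{definition}

\begin{corollary}[Monotonicity of the reduced volume]\label{vmon}
Let $(M,g(t))$ be any Ricci flow on $[0,T)$ and let $x\in M_T$.
\begin{enumerate}
\item[(i)] If $x_i=(p_i,t_i)\to x$, then $\tilde V_{x_i}(s)\to\tilde V_x(s)$ for every $s\in(0,T)$.
\item[(ii)] $\tilde V_x$ is nondecreasing, with values in $(0,1]$.
\item[(iii)] If $\tilde V_x(s_1)=\tilde V_x(s_2)$ for some $0<s_1<s_2<T$, then on $M\times(s_1,s_2)$ the function $l_x$ is smooth and
$$Ric+\nabla^2l_x-\frac g{2(T-s)}=0 .$$
\end{enumerate}
\end{corollary}

\begin{proof}
We have $v_{x_i}\to v_x$ pointwise, $v_{x_i}\le K_{x_i}$, and $K_{x_i}(\cdot,s)\to K_x(\cdot,s)$ in $L^1$. The generalized dominated convergence theorem gives (i), and (ii) follows from Theorem \ref{perelman}.

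(iii) The distribution $\mu=-\square^*v_x$ is a nonnegative measure. Since the curvature and its derivatives are bounded on $[s_1,s_2]$, there is a proper function $h\ge0$ on $M$ whose gradient and Hessian are bounded for these times \cite[Chapter 26]{Chow}. Cutting off $h/j$ gives $\varphi_j\in C_c^\infty(M)$ with $0\le\varphi_j\nearrow1$ and $|\Delta\varphi_j|\le C/j$. Then
$$\int_{M\times(s_1,s_2)}\varphi_j\,d\mu=\int_M\varphi_jv_x\,dvol_s\Big|_{s_1}^{s_2}+\int_{s_1}^{s_2}\!\!\int_Mv_x\Delta\varphi_j\,dvol_s\,ds\longrightarrow0 .$$
So $\square^*v_x=0$ on $M\times(s_1,s_2)$, and $l_x$ is smooth there. We conclude as in \cite{End}. Combining $\square^*v_x=0$ with (\ref{HJ}) shows that
$$w=\bigl(\tau(2\Delta l_x-|\nabla l_x|^2+R)+l_x-n\bigr)v_x$$
vanishes. By \cite[Proposition 9.1]{Per}, $\square^*w=-2\tau|Ric+\nabla^2l_x-\frac g{2\tau}|^2v_x$, which gives the soliton equation.
\end{proof}

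\section{Reduced distance based at a fixed point}\label{fixed}

\subsection{Existence and uniqueness of the limit}
The \textbf{worldline} of $p\in M$ is the path $t\mapsto(p,t)$. If it converges in $X$ as $t\nearrow T$, we denote its limit by $(p,T)$.

\begin{theorem}\label{worldline}
Let $(M^n,g(t))$ be a Ricci flow on $[0,T)$ and $p\in M$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\int_0^T\sqrt{R_+(p,t)}\,dt<\infty$, for instance $R(p,t)\le C(T-t)^{-r}$ with $r<2$;
\item[(ii)] $M$ is closed and the Ricci curvature is uniformly bounded below;
\item[(iii)] $M$ is closed and $n\le3$.
\end{enumerate}
Then the worldline of $p$ converges. Consequently, as $t\nearrow T$,
$$l_{p,t}\xrightarrow{C^0_{loc}}l_{p,T},\qquad K_{p,t}(\cdot,s)\xrightarrow{L^1}K_{p,T}(\cdot,s),\qquad\tilde V_{p,t}(s)\to\tilde V_{p,T}(s),$$
and the limits have the properties stated in Theorem \ref{main} and Corollary \ref{vmon}.
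\end{theorem}

\begin{remark}
Jian and Song \cite{JS} have recently proved $R\le C/(T-t)$ at finite-time singularities of the K\"ahler--Ricci flow on compact manifolds. By their result, (i) holds at every point of every such flow.
\end{remark}

\begin{proof}[Proof of (i) and (ii)]
(i) The worldline has finite $G$-length $\int_0^T\sqrt{R(p,t)+a}\,dt$.

(ii) There is $C$ with $g(t)\le C^2g(t')$ whenever $t'\le t$. Hence a path in $M\times[0,t]$ projects to a path in $M$ whose $g(t)$-length is at most $C$ times the original $G$-length. Since $X$ is compact, $(p,t_i)\to x$ for some $t_i\nearrow T$ and $x\in M_T$. Let $\gamma$ be a minimizer in (\ref{formula}), and let $\epsilon(s)>0$ be the length of $\hat\gamma|_{[s,T)}$. By (\ref{CS}), $\epsilon(s)\to0$ as $s\nearrow T$.

Fix $s$. For some $i$ there is a path in $M\times[0,T)$ from $(p,t_i)$ to $\hat\gamma(s)$ of length less than $2\epsilon(s)$. It lies in $M\times[0,t]$ for all $t$ near $T$. Continuing it along $\hat\gamma$ and projecting, we get $d_t(p,\gamma(t))\le3C\epsilon(s)$ for these $t$. Thus $d_t(p,\gamma(t))\to0$, and $(p,t)\to x$.
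\end{proof}

Case (iii) is proved in section \ref{three}.

\subsection{Sharpness of the exponent}

\begin{theorem}\label{sharp}
For every $n\ge2$ there is a Ricci flow on $\mathbb R^n\times[0,T)$ with
$$|Rm|\le\frac C{(T-t)^2}\qquad\text{and}\qquad Ric\ge-Cg,$$
such that $l_{p_i,t_i}\to+\infty$ locally uniformly for all $p_i\in\mathbb R^n$ and all $t_i\nearrow T$.
\end{theorem}

In particular, closedness cannot be dropped from Theorem \ref{worldline}(ii) or (iii).

\begin{proof}
By Theorem \ref{main}(i) and Corollary \ref{cor}(ii), it suffices to find such a flow with $M_T=\emptyset$. This property passes to products with $\mathbb R^{n-2}$, so let $n=2$.

Consider the maximal solution of $\del_tu=\Delta\log u$ on $\mathbb R^2$ with nonnegative, bounded, compactly supported and nonzero initial data. For $0<t<T$ the metrics $u(\cdot,t)\,g_{\mathbb R^2}$ form a smooth complete Ricci flow of area $4\pi(T-t)$, with $R\ge-1/t$. Daskalopoulos and Hamilton \cite{DH} proved that $R\le C(T-t)^{-2}$. These facts are collected in \cite[Sections 1 and 2]{DS}. We start this flow at a positive time and shift time accordingly.

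We first claim that
\begin{equation}\label{thin}
vol_s\,B_s(z,r)\le Cr(T-s)\qquad\text{for all }z\text{ and }0<r\le\tfrac12 .
\end{equation}
Choose $z'$ with $d_s(z,z')=1$. Then $B_s(z,r)\subset B_s(z',1+r)\setminus B_s(z',1-r)$. By the Bishop--Gromov inequality, this annulus has area at most $Cr\,vol_s\,B_s(z',1-r)$. The formula for the total area now gives (\ref{thin}).

Suppose that $x\in M_T$. By (\ref{var}) there is, for each $s$, a point $z$ with $\int d_s(z,\cdot)^2d\nu_{x,s}\le H_2\tau$. Since $E_x\ge0$, we have $v_x\le C/\tau$. Using this bound on $B_s(z,r)$, and $v_x\le K_x$ outside it, we get
$$\tilde V_x(s)\le Cr+\frac{H_2(T-s)}{r^2}.$$
Letting $s\nearrow T$ and then $r\searrow0$ gives $\lim_{s\nearrow T}\tilde V_x(s)=0$. This contradicts Corollary \ref{vmon}(ii).
\end{proof}

\subsection{Closed three-manifolds}\label{three}
We now prove Theorem \ref{worldline}(iii). By (ii) we may assume that the Ricci curvature is not bounded below. Then $n=3$. Moreover no $g(t)$ has positive sectional curvature, because $Ric>0$ is preserved \cite{Ham}. Covering maps do not increase $d_G$. So it suffices to treat the lifted flow, and from now on $M$ denotes the universal cover.

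The lifted flow inherits noncollapsing and Hamilton--Ivey pinching. Perelman's canonical neighborhood theorem therefore applies to it; see \cite[Theorem 12.1]{Per}, \cite[Theorem 52.7]{KL}, and \cite[Chapter 9]{MT} for the terminology. For a fixed small $\epsilon$ it provides $C_0$ and $Q_0>0$ such that every point with $R\ge Q_0$ has the following properties:
\begin{itemize}
\item $|\nabla R|\le C_0R^{3/2}$ and $|\del_tR|\le C_0R^2$ at the point;
\item it is the center of an $\epsilon$-neck or lies in the core of a $(C_0,\epsilon)$-cap, of diameter at most $C_0R^{-1/2}$.
\end{itemize}
By the first property, $\phi:=1/\max\{R,Q_0\}$ has bounded gradient and bounded time derivative. In particular it is Lipschitz for $d_G$. On the round cylinder $\Delta R+2|Ric|^2=R^2$, so $\del_tR\ge\frac12R^2$ on every $\epsilon$-neck.

Given three points of $(M,g(t))$, we call one of them the \textbf{middle point} if the distance between the other two is strictly the largest of the three distances.

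\begin{lemma}\label{middle}
For every $\eta>0$ there is $Q\ge Q_0$ with the following property. Any three points in one component of $\{R(\cdot,t)>Q\}$, with mutual distances at least $\eta$, have a middle point, and $\del_tR\ge\frac12R^2$ at that point.
\end{lemma}

\begin{proof}
We use the classification of connected sets covered by necks and caps \cite[Appendix]{MT}. As $M$ is simply connected, it does not fiber over a circle. So the component lies in a cap, in a union of two intersecting caps, or in a tube $S^2\times I$ made of $\epsilon$-necks with caps attached to none, one or both of its ends. The necks and caps involved have diameter less than $\rho=CQ^{-1/2}$. Take $Q$ so large that $10\rho<\eta$. Then only the last case can occur.

For each of the three points $q_j$ choose a cross-sectional sphere $\Sigma_j\subset B_t(q_j,\rho)$ of the tube. If $q_j$ lies in the tube, let $\Sigma_j$ pass through it. Otherwise let $\Sigma_j$ bound a piece of the cap containing $q_j$. These spheres are disjoint, so one of them, say $\Sigma_2$, separates the other two in the tube. Since $M$ is simply connected, it separates them in $M$. It then also separates $q_1$ from $q_3$, because the balls $B_t(q_j,\rho)$ are disjoint. It follows that $\Sigma_2$ does not bound a piece of a cap containing $q_2$, so $q_2$ lies in an $\epsilon$-neck. Moreover $d_t(q_1,q_3)\ge d_t(q_1,q_2)+d_t(q_2,q_3)-2\rho$, so $q_2$ is the middle point.
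\end{proof}

\begin{lemma}\label{connect}
Let $Q\ge Q_0$, and let $t$ be close enough to $T$, depending on $Q$. Suppose that $(q,t)$ and $(q',t)$ are joined by a path in $M\times[t,T)$ on which $R\ge2Q$. Then $q$ and $q'$ lie in the same component of $\{R(\cdot,t)>Q\}$.
\end{lemma}

\begin{proof}
Put $r=2\sqrt{H_3(T-t)}$. For $y$ on the path let
$$Z(y)=\{z\in M:\nu_{y,t}(B_t(z,r))>\tfrac12\}.$$
This set is nonempty by (\ref{var}), and its diameter is at most $2r$. By (\ref{mean}), $\int d_G(y,(\cdot,t))^2d\nu_{y,t}\le2b(T-t)$. Hence each $z\in Z(y)$ satisfies $d_G(y,(z,t))\le r+2\sqrt{b(T-t)}$.

Since $\nu_{y,t}$ is weakly continuous in $y$, the condition $z\in Z(y)$ is open in $y$. Covering the path by finitely many such open sets, we find points $q=z_0,\dots,z_m=q'$ in $\bigcup_yZ(y)$ with $d_t(z_j,z_{j+1})\le2r$. On the broken geodesic through them, $\phi\le\frac1{2Q}+C\sqrt{T-t}<\frac1Q$.
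\end{proof}

\begin{proof}[Proof of Theorem \ref{worldline}(iii)]
The function $\phi(p,t)$ has a limit as $t\nearrow T$. If it is positive, case (i) applies. So assume $R(p,t)\to\infty$. Given $Q\ge Q_0$, let $U_t$ be the component of $\{R(\cdot,t)>Q\}$ containing $p$.

\smallskip
\noindent 1. The following holds for all $s$ close enough to $T$, depending on $Q$.

\begin{itemize}
\item[$(*)$] Let $t'\in(s,T)$, and let $\gamma:[s,t']\to M$ end at $p$, with $\mathcal E(\gamma)\le2b\sqrt{T-s}$. Then $\hat\gamma$ has length at most $2\sqrt{b(T-s)}$, we have $R\ge2Q$ on $\hat\gamma$, and $\gamma(t)\in U_t$ for all $t\in[s,t']$.
\end{itemize}

\noindent The length bound is (\ref{CS}). The bound on $R$ follows because $\phi$ is Lipschitz and $\phi(p,t')\to0$. For the last claim, apply Lemma \ref{connect} to the path which follows $\hat\gamma$ from time $t$ to time $t'$ and returns along the worldline.

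\smallskip
\noindent 2. Call $t$ a \textbf{neck time} if $\del_tR\ge\frac12R^2$ at $(p,t)$. If an interval $[t_1,t_2)$ near $T$ consists of neck times, then $R(p,t)\le2/(t_2-t)$ on it. This part of the worldline therefore has length at most $C\sqrt{T-t_1}$. If all times near $T$ are neck times, we are done. So we may assume that there are non-neck times arbitrarily close to $T$. The same length bound shows that every limit point of the worldline in $M_T$ is a limit along non-neck times.

\smallskip
\noindent 3. The worldline is bounded. To see this, take $Q$ from Lemma \ref{middle} with $\eta=1$, and a non-neck time $s$ for which $(*)$ holds. Suppose that the worldline is unbounded. By (\ref{center}) and $(*)$, the centers at time $s$ of the points $(p,t')$ form an unbounded subset of $U_s$ on which $R\ge2Q$. So $U_s$ contains balls of a fixed radius around an unbounded set of points.

The deck group acts cocompactly, so infinitely many points of one orbit lie in $U_s$. It also permutes the components of $\{R(\cdot,s)>Q\}$. Hence infinitely many deck transformations preserve $U_s$, and $U_s$ contains three translates of $p$ with mutual distances at least $1$. Lemma \ref{middle} now shows that $s$ is a neck time, a contradiction.

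\smallskip
\noindent 4. By step 3 and Corollary \ref{cor}(ii), the set of limit points of the worldline in $M_T$ is nonempty, compact and connected. Suppose that it is not a single point. Then it contains points $x_1,x_2,x_3$ with mutual distances at least $3\eta$, for some $\eta>0$. Take $Q$ from Lemma \ref{middle}. Fix $s$ such that $(*)$ holds and $2\sqrt{b(T-s)}<\eta/2$. Let $z_j$ be a center of $x_j$ at time $s$.

By step 2 and Theorem \ref{main}, for each $j$ there are non-neck times $t_j>s$, arbitrarily close to $T$, with
$$d_G((p,t_j),x_j)<\frac\eta2\qquad\text{and}\qquad E_{p,t_j}(z_j,s)\le2b\sqrt{T-s}.$$
Let $\gamma_j$ be a minimizer from $(z_j,s)$ to $(p,t_j)$. By $(*)$, $\hat\gamma_j$ stays within distance $\eta$ of $x_j$. So for $s\le t\le\min_jt_j$ the three points $\gamma_j(t)$ lie in $U_t$ and have mutual $g(t)$-distances at least $\eta$. By Lemma \ref{middle} they have a middle point. Its index is locally constant in $t$, hence constant.

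This index is determined by $z_1,z_2,z_3$, so it does not depend on the choice of the $t_j$. Say it is $2$, and choose the times so that $t_2<\min\{t_1,t_3\}$. Then $p=\gamma_2(t_2)$ is the middle point at time $t_2$. By Lemma \ref{middle}, $t_2$ is a neck time. This contradiction shows that the worldline converges.
\end{proof}

\end{document}
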